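\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CUE}{\operatorname{CUE}}

\begin{document}

\title[Vicious Walkers and Gram--Schmidt]
{Vicious Walkers and the Gram--Schmidt Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Novak identifies the moment generating function of the trace of a
truncated random unitary matrix with a generating series for Fisher's
random-turns vicious walkers. We give a short proof which uses no characters,
Schur functions or tableaux, and does not assume the color-flavor
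transformation. The truncation is removed by Gram--Schmidt orthogonalization
and Gaussian integration by parts. The walkers are then read off from Weyl's
integration formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Truncated random unitary matrices}
Throughout, $d\geq 1$ and $q\geq 0$ are integers. Choose a matrix from the
unitary group $\U_{d+q}$ according to Haar probability measure, and let $P$ be
its upper left $d\times d$ block. Then $P$ lies in the set $\B_d$ of
$d\times d$ matrices of operator norm at most one. Its law is denoted by
$\gamma_d^{(q)}$. These laws make up the ensemble $\CUE^{(q)}$, which goes back
to \.Zyczkowski and Sommers \cite{z-s}. We reserve the letter $V$ for a Haar
distributed element of $\U_d$, so that $V$ is the case $q=0$ of $P$.

\subsection{Fisher's random-turns model}
In the random-turns model \cite{fisher}, $d$ particles sit at distinct points
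of $\Z$. A configuration is thus an element of
\begin{equation}
  \W_d=\{\lambda\in\Z^d:\lambda_1>\lambda_2>\dots>\lambda_d\}.
\end{equation}
A step consists in moving one particle to an unoccupied neighbouring site. Let
$Z_d(N;\mu,\lambda)$ be the number of sequences of $N$ steps leading from $\mu$
to $\lambda$. The \emph{ground states} are the configurations without gaps,
that is, the translates $\rho+q=(d+q,\dots,1+q)$ of $\rho=(d,\dots,1)$ in
either direction. We count the walks between two ground states at distance $q$:
\begin{equation}
  Z_d(N;q):=Z_d(N;\rho,\rho+q).
\end{equation}

\subsection{Main result}
Following \cite{novak}, put
\begin{equation}
  H_{d\times q}:=\prod_{i=0}^{d-1}\frac{(q+i)!}{i!},
  \qquad
  G_d(x;q):=\frac{x^{dq}}{H_{d\times q}}
  \int_{\B_d}e^{x\Tr(P+P^*)}\,\gamma_d^{(q)}(dP).
\end{equation}
Our purpose is to give a simple proof of the main theorem of that paper.

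\begin{theorem}[Novak]\label{main}
For all $d\geq1$, $q\geq0$ and $x\in\C$,
\begin{equation}
  G_d(x;q)=\sum_{N\geq0}Z_d(N;q)\frac{x^N}{N!}.
\end{equation}
\end{theorem}

The companion result of \cite{novak} comes with it. Here the modified Bessel
functions are defined by $e^{x(z+z^{-1})}=\sum_{k\in\Z}I_k(2x)z^k$.

\begin{theorem}[Novak]\label{secondary}
In the same range, $G_d(x;q)=\det\big(I_{q+j-i}(2x)\big)_{1\leq i,j\leq d}$.
\end{theorem}

The idea is that $P$ and $V$ turn into the \emph{same} Gaussian matrix when each
is multiplied by a suitable independent triangular matrix. The laws of the two
triangular factors differ only by a power of the determinant, whose normalizing
constant is $H_{d\times q}$. We compare $P$ with $V$ on the Gaussian side, and
then cancel the triangular factor. The only result we quote is Weyl's
integration formula for $\U_d$.

\subsection{Connection with earlier work}
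For $q=0$, the two theorems are equivalent to the formulas of Rains \cite{rains}
and Gessel \cite{gessel} for permutations without long increasing subsequences,
through an observation of Forrester \cite{forrester}.

For general $q$, the proof in \cite{novak} has three parts. It quotes the
color-flavor transformation of Wei and Wettig \cite{w-w}, itself proved by
character expansions, to pass from $P$ to $V$. It expands the resulting
integral in Schur functions to obtain pairs of standard tableaux. Finally, it
converts tableaux into walks by showing that the raising and lowering operators
on $\W_d$ commute. Other proofs can be assembled from the literature. One may
write the moments of $\Tr P$ as sums over partitions, by Weingarten calculus
\cite{novak:ejc} or Schur orthogonality \cite{f-k}, and apply the hook-length
and hook-content formulas. One may also identify both sides with a Bessel
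function of matrix argument; see \cite{herz} for the Stiefel manifold side, in
the real case, and \cite[Section 2]{f-w} for the unitary side. The proof below
needs none of these expansions. Nor does it use the density of $P$ or of its
eigenvalues, so the cases $q<d$ and $q\geq d$ are treated together.

Our ingredients are classical. Section \ref{config} is the reflection principle
in its standard algebraic form \cite{g-z}, \cite{g-m}. Lemma \ref{GS} is the
Bartlett decomposition \cite{bartlett}, \cite{goodman}. The determinant weight
relating rectangular to square Gaussian matrices appears in
\cite[Section 3]{f-k} and underlies the induced Ginibre ensemble \cite{induced}.
Cancelling an independent radial factor is the usual way to integrate a
polynomial over a sphere \cite{folland}, and Herz \cite{herz} does this for
matrices by means of Laplace transforms. Proposition \ref{transfer} is a
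differential form of the Wei--Wettig identity, so its content is not new. What
we contribute, and have not found elsewhere, is its proof and the resulting
route to Theorem \ref{main}.

\section{Configuration Space and the Unitary Group}\label{config}

\subsection{Configurations as determinants}
For $\mu\in\Z^d$ and $z$ in the torus $\T^d=\{z\in\C^d:|z_1|=\dots=|z_d|=1\}$,
let
\begin{equation}
  a_\mu(z):=\det\big(z_i^{\mu_j}\big)_{1\leq i,j\leq d},
  \qquad
  p(z):=\sum_{i=1}^d(z_i+z_i^{-1}).
\end{equation}
Expanding the determinant and using the symmetry of $p$, we get
\begin{equation}
  p\,a_\mu=\sum_{j=1}^d(a_{\mu+e_j}+a_{\mu-e_j}),
\end{equation}
where $e_1,\dots,e_d$ is the standard basis of $\Z^d$. Suppose $\mu\in\W_d$. If
the move $\mu\mapsto\mu\pm e_j$ is forbidden, then $a_{\mu\pm e_j}$ has two
equal columns and vanishes. Multiplication by $p$ therefore performs one step of
Fisher's model, and
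\begin{equation}\label{walk}
  p^Na_\rho=\sum_{\lambda\in\W_d}Z_d(N;\rho,\lambda)\,a_\lambda .
\end{equation}

\subsection{Integral and determinant identities}
Let $dz$ be the uniform probability measure on $\T^d$. Weyl's integration
formula (see e.g.\ \cite{bump}) states that the eigenvalues of $V$, listed in
random order, have density
\begin{equation}
  \frac1{d!}\prod_{i<j}|z_i-z_j|^2=\frac1{d!}|a_\rho(z)|^2
\end{equation}
with respect to $dz$.

\begin{proposition}\label{unitary}
For every $N\geq0$,
\begin{equation}
  Z_d(N;q)=\E\big[(\overline{\det V})^q\,(\Tr(V+V^*))^N\big].
\end{equation}
\end{proposition}

\begin{proof}
Since $a_{\rho+q}=(z_1\cdots z_d)^qa_\rho$, Weyl's formula turns the right side
into
\[
  \frac1{d!}\int_{\T^d}p^Na_\rho\,\overline{a_{\rho+q}}\,dz .
\]
Monomials are orthonormal on $\T^d$, so
$\int a_\lambda\overline{a_\nu}\,dz=d!\,\delta_{\lambda\nu}$ for
$\lambda,\nu\in\W_d$. Now apply \eqref{walk}.
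\end{proof}

Formula \eqref{walk} also shows that Theorem \ref{secondary} follows from
Theorem \ref{main}. Indeed, $Z_d(N;q)$ is the coefficient of
$\prod_iz_i^{\rho_i+q}$ in $p^Na_\rho$. Hence $\sum_NZ_d(N;q)x^N/N!$ is the
coefficient of the same monomial in
\begin{equation}
  e^{xp}a_\rho=\det\big(z_i^{\rho_j}e^{x(z_i+z_i^{-1})}\big).
\end{equation}
Row $i$ involves only $z_i$, so this coefficient is
$\det(I_{\rho_i+q-\rho_j}(2x))=\det(I_{q+j-i}(2x))$.

\section{Proof of the main theorem}\label{proofMain}

Let $\A$ be the algebra of complex polynomials in the entries $x_{ij}$ of a
$d\times d$ matrix $X$ and in their conjugates $\overline{x}_{ij}$. Let
$\partial_{ij}=\partial/\partial x_{ij}$, with the conjugate variables treated
as constants, and let
\begin{equation}
  D:=\det(\partial_{ij})_{1\leq i,j\leq d}
\end{equation}
be Cayley's operator. The theorem rests on the following identity.

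\begin{proposition}\label{transfer}
For every $F\in\A$,
\begin{equation}\label{identity}
  \E\big[(D^qF)(P)\big]=H_{d\times q}\,\E\big[(\overline{\det V})^q\,F(V)\big].
\end{equation}
\end{proposition}

Let $\Gamma$ be a $d\times d$ matrix of independent standard complex Gaussians,
each with density $\pi^{-1}e^{-|z|^2}$. We first record what the Gram--Schmidt
process gives.

\begin{lemma}\label{GS}
There are random upper triangular $d\times d$ matrices $R_0$ and $R_q$,
independent of $(P,V)$, with positive diagonal and finite moments of all orders,
such that:
\begin{enumerate}
\item[(a)] $VR_0$ and $PR_q$ both have the law of $\Gamma$;
\item[(b)] $\E[(\det R_0)^{2q}\,h(R_0)]=H_{d\times q}\,\E[h(R_q)]$ for all
$h\in\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orthonormalize the columns of a $(d+q)\times d$ standard complex Gaussian matrix
$Y$. This gives $Y=WR_q$, where $W$ has orthonormal columns and $R_q=(r_{ij})$
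is upper triangular with positive diagonal. If $U\in\U_{d+q}$ is Haar
distributed and independent of $Y$, then $UY=(UW)R_q$ has the law of $Y$. Given
$Y$, the matrix $UW$ is distributed as the first $d$ columns of $U$, so it is
independent of $R_q$. Taking the top $d$ rows of $(UW)R_q$ proves (a) for
$PR_q$. The case $q=0$ defines $R_0$ and proves (a) for $VR_0$.

Now condition on the first $j-1$ columns of $Y$, and expand its $j$th column in
an orthonormal basis beginning with the first $j-1$ columns of $W$. The
coordinates are independent standard complex Gaussians. The first $j-1$ of them
are $r_{1j},\dots,r_{j-1,j}$, and the squared moduli of the other $q+d-j+1$ add
up to $r_{jj}^2$. So the entries of $R_q$ are independent, those above the
diagonal are standard Gaussians whatever $q$ is, and $r_{jj}^2$ has density
\[
  \frac{s^{q+d-j}e^{-s}}{(q+d-j)!}
  =\frac{(d-j)!}{(q+d-j)!}\,s^q\cdot\frac{s^{d-j}e^{-s}}{(d-j)!},
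  \qquad s>0 .
\]
The last factor is the density for $q=0$. Taking the product over $j$ gives (b).
\end{proof}

We also use two rules of calculus. For $F\in\A$ and a fixed matrix $R$,
\begin{align}
  D\big[F(XR)\big]&=(\det R)\,(DF)(XR),\label{chain}\\
  \E\big[(D^qF)(\Gamma)\big]&=\E\big[(\overline{\det\Gamma})^q\,F(\Gamma)\big].
  \label{parts}
\end{align}
The first follows from the chain rule
$\partial_{ij}[F(XR)]=\sum_kr_{jk}(\partial_{ik}F)(XR)$ and the multiplicativity
of the determinant. For the second, integration by parts gives
$\E[(\partial_{ij}F)(\Gamma)]=\E[\overline{\Gamma}_{ij}F(\Gamma)]$. This can be
iterated because multiplication by $\overline{x}_{ij}$ commutes with every
$\partial_{kl}$.

\begin{proof}[Proof of Proposition \ref{transfer}]
Define a linear map $S:\A\to\A$ by
\begin{equation}
  (SF)(X):=\E\big[(\det R_0)^q\,F(XR_0)\big].
\end{equation}
Every polynomial of the form $SF$ satisfies \eqref{identity}, because
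\begin{align*}
  \E\big[(D^qSF)(P)\big]
  &=\E\big[(\det R_0)^{2q}\,(D^qF)(PR_0)\big]
    &&\text{by \eqref{chain}}\\
  &=H_{d\times q}\,\E\big[(D^qF)(PR_q)\big]
    &&\text{by Lemma \ref{GS}(b)}\\
  &=H_{d\times q}\,\E\big[(D^qF)(\Gamma)\big]
    &&\text{by Lemma \ref{GS}(a)}\\
  &=H_{d\times q}\,\E\big[(\overline{\det\Gamma})^q\,F(\Gamma)\big]
    &&\text{by \eqref{parts}}\\
  &=H_{d\times q}\,\E\big[(\overline{\det V})^q\,(SF)(V)\big]
    &&\text{by Lemma \ref{GS}(a)}.
\end{align*}
In the last line we substituted $\Gamma=VR_0$ and used that $\det R_0$ is real.

It remains to see that $S$ is onto. Give $x_{ij}$ and $\overline{x}_{ij}$ weight
$j$, and let the weight of a monomial be the sum of the weights of its factors.
Writing $R_0=(r_{ij})$, we have
\[
  (XR_0)_{ij}=r_{jj}x_{ij}+\sum_{k<j}r_{kj}x_{ik},\qquad r_{jj}>0 .
\]
So for each monomial $M$, the polynomial $SM$ is a positive multiple of $M$ plus
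a linear combination of monomials of smaller weight. By induction on the weight,
every monomial is in the image of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $F(X)=(\Tr(X+X^*))^N/N!$. It does not involve the off-diagonal entries of
$X$, so $D^q$ acts on it as $(\partial_{11}\cdots\partial_{dd})^q$. Thus
$D^qF=0$ if $N<dq$, and otherwise
\[
  D^qF=\frac{(\Tr(X+X^*))^{N-dq}}{(N-dq)!}.
\]
By Propositions \ref{unitary} and \ref{transfer}, $Z_d(N;q)=0$ for $N<dq$, and
\begin{equation}
  \frac{Z_d(n+dq;q)}{(n+dq)!}
  =\frac{1}{H_{d\times q}}\,\frac{\E\big[(\Tr(P+P^*))^n\big]}{n!},
  \qquad n\geq0 .
\end{equation}
Multiply by $x^{n+dq}$ and sum over $n$. Since $|\Tr(P+P^*)|\leq2d$, the sum may
be taken inside the expectation, and the right side becomes $G_d(x;q)$.
\end{proof}

{\it Remark:} Let $A$ and $B$ be any complex $d\times d$ matrices. Applying
Proposition \ref{transfer} term by term to $e^{\Tr(AX+X^*B)}$ gives
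\begin{equation}
  (\det A)^q\,\E\big[e^{\Tr(AP+P^*B)}\big]
  =H_{d\times q}\,\E\big[(\overline{\det V})^q\,e^{\Tr(AV+V^*B)}\big].
\end{equation}
This is the identity of Wei and Wettig \cite{w-w} with square source matrices.
The case $A=B=xI$ is the one on which the proof in \cite{novak} depends.

\end{document}
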